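\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\ldb}{\mathopen{\{\!\!\{}}
\newcommand{\rdb}{\mathclose{\}\!\!\}}}

\title{\bf Exact quantization of trace-Poisson brackets,\\ and trace brackets without quantization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every quadratic double Poisson bracket on a free algebra, with or without linear terms, is quantized by an explicit reflection algebra. Its structure matrices are linear in $\hbar$, and it is flat for every complex value of $\hbar$ and every matrix size. For algebras with relations the quantization problem has a negative answer. We construct a finitely presented double Poisson algebra none of whose representation schemes can be quantized, and a four-dimensional one which has no double star-product.
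\end{abstract}

\section{Introduction}

The schemes $\Rep_N(\cA)$ of $N$-dimensional representations of an associative algebra $\cA$ include character varieties, spaces of quiver representations and phase spaces of integrable systems with matrix variables \cite{MS}. Van den Bergh \cite{VdB} showed that one structure on $\cA$, a \emph{double Poisson bracket}, produces Poisson brackets on all these schemes at once. They are called \emph{trace Poisson brackets}. On free algebras, the linear double brackets were described by Pichereau and Van de Weyer \cite{PV}. The quadratic ones, and their pencils with linear ones, were described by Odesskii, Rubtsov and Sokolov \cite{ORS} in terms of the associative Yang--Baxter equation (AYBE).

Calaque \cite{Cal} asked for a ``double star-product'' on $\cA$ which would quantize all the trace brackets. Avan, Ragoucy and Rubtsov \cite{ARR} approached the quadratic case through exchange algebras of Freidel--Maillet type \cite{FM}. They proposed a \emph{quantum reflection trace algebra}, checked its expansion to first order in $\hbar$, and gave a Yang--Baxter equation as a sufficient condition for associativity. The existence of suitable structure matrices for a given bracket, the flatness of the algebra, and the treatment of linear terms were left open.

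More recently, Safonkin \cite{Saf} defined double star-products and proved that they exist for every double Poisson bracket on a free algebra. His construction lifts Kontsevich's formula \cite{Kon}, so it is a formal series in $\hbar$ with coefficients given by configuration space integrals. Yangian-type algebras attached to linear double brackets were constructed in \cite{OS}. To our knowledge, no closed quantization of the general quadratic trace bracket was known, and it was not known whether every trace bracket can be quantized. This paper deals with both points.

Our first result (Theorem \ref{main}) concerns the free algebra with a double Poisson bracket
\[
\ldb x_\alpha,x_\beta\rdb=r^{\gamma\epsilon}_{\alpha\beta}\,x_\gamma\otimes x_\epsilon+f_{\beta\alpha}\otimes1-1\otimes f_{\alpha\beta},
\]
where the $f_{\alpha\beta}$ have quadratic and linear terms. Take $N\times N$ matrices $K_\alpha$ with noncommuting entries and put
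$L_{\alpha ij,\beta kl}=K_{\alpha,ij}K_{\beta,kl}+\hbar\,\delta_{kj}f_{\alpha\beta}(K)_{il}$. We prove that the relations
\begin{equation}\label{intro}
L_{\alpha ij,\beta kl}-L_{\beta kl,\alpha ij}=\hbar\,r^{\gamma\epsilon}_{\alpha\beta}\,L_{\gamma kj,\epsilon il}
\end{equation}
define a flat quantization for all $N\geq1$ and all $\hbar\in\C$. No correction of higher order is needed, and the symmetry of the quadratic part of $f$, assumed in \cite{ARR} for the classical Yang--Baxter equations, is not needed either. The result is a star-product which is polynomial in $\hbar$. The proof does not use the sufficient condition of \cite{ARR}, which can fail for these algebras (Example \ref{ex}).

Our second result (Theorem \ref{nogo}) disproves the general statement that trace brackets can be quantized. In particular, Safonkin's existence theorem does not extend to all double Poisson algebras. Poisson algebras without quantization have been known since Mathieu \cite{Mat}; here the point is that they occur among trace brackets. Such examples must be singular, since smooth affine Poisson varieties can be quantized \cite{Kon,Yek}.

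Several ingredients are borrowed. The bivector form of the relations comes from \cite{FM,ARR}. Straightening a reflection algebra by a product of structure matrices is in the spirit of \cite{Maj,DKM}, and the use of involutive solutions of the braid relation follows \cite{Gur}. For particular solutions $r$ of the AYBE, the quantization $1+\hbar r$ appears in \cite{OP}.

Section 2 recalls the classical structures. Section 3 derives exact quantum identities from the classical ones. Section 4 proves flatness, and Section 5 gives the counterexamples.

\section{Double brackets and their trace Poisson brackets}

\subsection{Generalities}

All algebras are unital and defined over $\C$, and repeated indices are summed. A \emph{double bracket} on $\cA$ is a linear map $g\otimes h\mapsto\ldb g,h\rdb=\ldb g,h\rdb'\otimes\ldb g,h\rdb''$ from $\cA\otimes\cA$ to itself, such that
\[
\ldb h,g\rdb=-\ldb g,h\rdb''\otimes\ldb g,h\rdb',\qquad
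\ldb g,hk\rdb=(h\otimes1)\ldb g,k\rdb+\ldb g,h\rdb(1\otimes k).
\]
Put $\ldb g,p\otimes q\rdb_l=\ldb g,p\rdb\otimes q$ and $\zeta(p\otimes q\otimes t)=t\otimes p\otimes q$. The double bracket is \emph{Poisson} if
\begin{equation}\label{jac}
\ldb g,\ldb h,k\rdb\rdb_l+\zeta\ldb h,\ldb k,g\rdb\rdb_l+\zeta^2\ldb k,\ldb g,h\rdb\rdb_l=0 .
\end{equation}
It suffices to check \eqref{jac} on generators \cite{VdB}. The trace Poisson bracket on $\C[\Rep_N(\cA)]$ is
\begin{equation}\label{trace}
\{g_{ij},h_{kl}\}=\ldb g,h\rdb'_{kj}\,\ldb g,h\rdb''_{il}.
\end{equation}

\begin{defi}
A \emph{quantization} of a Poisson algebra $\cO$ is an associative $\C[\hbar]$-algebra $Q$ without $\hbar$-torsion, with an isomorphism $Q/\hbar Q\simeq\cO$ under which $\hbar^{-1}[\ ,\ ]$ induces the Poisson bracket. For $\cO=\C[\Rep_N(\cA)]$, it is \emph{equivariant} if the conjugation action of $\mathfrak{gl}_N$ lifts to an action on $Q$ by $\C[\hbar]$-linear derivations.
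\end{defi}

Formal star-products are quantizations in this sense. A double star-product in the sense of \cite{Saf} induces an equivariant quantization for every $N$.

\subsection{Brackets of degree at most two}

A double bracket of degree at most two on $\C\langle x_1,\dots,x_m\rangle$ can be written as
\begin{equation}\label{bracket}
\begin{aligned}
\ldb x_\alpha,x_\beta\rdb&=r^{\gamma\epsilon}_{\alpha\beta}\,x_\gamma\otimes x_\epsilon+f_{\beta\alpha}\otimes1-1\otimes f_{\alpha\beta},\\
f_{\alpha\beta}&=a^{\gamma\epsilon}_{\alpha\beta}\,x_\gamma x_\epsilon+b^\gamma_{\alpha\beta}\,x_\gamma+d_{\alpha\beta},
\end{aligned}
\end{equation}
with $r^{\gamma\epsilon}_{\alpha\beta}=-r^{\epsilon\gamma}_{\beta\alpha}$ and $d_{\alpha\beta}=-d_{\beta\alpha}$. As in \cite{ARR}, we call $F=\C^m$ the \emph{flavor} space and $\C^N$ the \emph{color} space. Lower indices are row indices. Thus $r$ and $a$ are operators on $F\otimes F$, and $b$ maps $F$ to $F\otimes F$. Let $\sigma$ be the flip of $F\otimes F$, and put
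\[
s=r\sigma,\qquad b_1=b\otimes1,\qquad b_2=1\otimes b .
\]
Both $r$ and $s$ are skew: $r_{21}=-r_{12}$ and $s_{21}=-s_{12}$.

\begin{prop}[{\cite{PV}, \cite[Propositions 2 and 3]{ORS}}]
If $d=0$, the bracket \eqref{bracket} is Poisson if and only if
\begin{align}
r_{12}r_{23}+r_{23}r_{31}+r_{31}r_{12}&=0,\label{J1}\\
a_{12}a_{23}&=a_{23}a_{12},\label{J2}\\
a_{13}a_{12}&=r_{23}a_{12}-a_{13}r_{23},\label{J3}\\
a_{13}a_{23}&=s_{12}a_{23}-a_{13}s_{12},\label{J4}\\
a_{23}b_1-a_{12}b_2&=(b_1-b_2)a,\label{J5}\\
a_{13}(b_1-b_2)&=r_{23}b_1-s_{12}b_2-\sigma_{12}b_2r,\label{J6}\\
b_1b&=b_2b.\label{J7}
\end{align}
\end{prop}

These are the index relations of \cite{ORS} in operator form. Our $a^{\gamma\epsilon}_{\alpha\beta}$ and $b^\gamma_{\alpha\beta}$ are denoted there, and in \cite{ARR}, by $a^{\epsilon\gamma}_{\beta\alpha}$ and $b^\gamma_{\beta\alpha}$. Equation \eqref{J1} is the AYBE.

\section{From the associative to the quantum Yang--Baxter equations}

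In this section $r$ and $a$ satisfy \eqref{J1}--\eqref{J4}.

\subsection{Nilpotency}

By skew-symmetry, the AYBE and its image under $1\leftrightarrow3$ read
\begin{equation}\label{AY}
r_{12}r_{23}=r_{23}r_{13}+r_{13}r_{12},\qquad r_{23}r_{12}=r_{12}r_{13}+r_{13}r_{23}.
\end{equation}
The cyclic sum \eqref{J1} for $s$ equals $(r_{12}r_{13}-r_{23}r_{12}+r_{13}r_{23})\sigma_{12}\sigma_{23}$. Hence $s$ also satisfies the AYBE.

\begin{lem}\label{nil}
One has $r^2=s^2=0$, and $a$ is nilpotent.
\end{lem}

\begin{proof}
Write $r=\sum p_i\otimes q_i$. Apply the map $p\otimes q\otimes t\mapsto p\otimes qt$ to the second equation of \eqref{AY}. The terms $r_{23}r_{12}$ and $r_{13}r_{23}$ both become $\sum p_i\otimes p_jq_iq_j$, and $r_{12}r_{13}$ becomes $r^2$. So $r^2=0$, and $s^2=-r^2=0$.

Next apply $p\otimes q\otimes t\mapsto p\otimes tq$ to \eqref{J3}. This gives $a^2=[1\otimes w,a]$ with $w=\sum q_ip_i$. Hence $\tr\,a^k=0$ for all $k\geq2$, and $a$ is nilpotent.
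\end{proof}

\subsection{The structure matrices}

Let $W=F\otimes\Mat_N(\C)$. A tensor $v\in W^{\otimes n}$ has color indices $i_1j_1,\dots,i_nj_n$. The operator $P_{pq}$ exchanges $i_p$ and $i_q$, and $P'_{pq}$ exchanges $j_p$ and $j_q$. The flip of two copies of $W$ is $\Pi=\sigma PP'$. We also use the contraction
\[
E_{pq}v=\delta_{j_pi_q}\sum_k v\big|_{j_p=i_q=k}\qquad(p\neq q),
\]
and write $E=E_{12}$. From the definitions, $E^2=NE$ and
\begin{equation}\label{col}
E_{13}E_{12}=E_{13}P_{23}=P_{23}E_{12},\qquad E_{13}E_{23}=E_{13}P'_{12}=P'_{12}E_{23}.
\end{equation}
Define three operators on $W\otimes W$:
\begin{equation}
R=1+\hbar\,rP,\qquad S=1+\hbar\,sP',\qquad A=1+\hbar\,aE .
\end{equation}
By Lemma \ref{nil}, they are invertible for every $\hbar\in\C$, and $R_{12}R_{21}=S_{12}S_{21}=1$.

\begin{prop}\label{four}
The following four equations hold:
\begin{align}
R_{12}R_{13}R_{23}&=R_{23}R_{13}R_{12},& S_{12}S_{13}S_{23}&=S_{23}S_{13}S_{12},\label{RRR}\\
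R_{23}A_{12}A_{13}&=A_{13}A_{12}R_{23},& S_{12}A_{23}A_{13}&=A_{13}A_{23}S_{12}.\label{RAA}
\end{align}
\end{prop}

\begin{proof}
Only the orders $\hbar^2$ and $\hbar^3$ need checking. In the equation for $R$, the coefficients of the two cyclic color permutations at order $\hbar^2$ vanish by \eqref{AY}. At order $\hbar^3$ the color factor is $P_{13}$ on both sides. Multiply the first equation of \eqref{AY} by $r_{23}$ on the left, and the second by $r_{23}$ on the right. Since $r^2=0$, we get
\[
r_{23}r_{13}r_{12}=r_{23}r_{12}r_{23}=r_{12}r_{13}r_{23},
\]
as required. The same proof applies to $S$.

By \eqref{col}, the difference of the two sides of the first equation of \eqref{RAA} is, at order $\hbar^2$,
\[
(r_{23}a_{12}-a_{13}a_{12}-a_{13}r_{23})P_{23}E_{12}+(r_{23}a_{13}+a_{12}a_{13}-a_{12}r_{23})P_{23}E_{13}.
\]
It vanishes by \eqref{J3} and its image under $2\leftrightarrow3$. The same two relations and $r^2=0$ show that both sides equal $r_{23}a_{12}r_{23}E_{13}$ at order $\hbar^3$. The second equation of \eqref{RAA} is proved in the same way, with $s_{12},P'_{12},a_{23},E_{23}$ in place of $r_{23},P_{23},a_{12},E_{12}$ and \eqref{J4} in place of \eqref{J3}.
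\end{proof}

The two equations \eqref{RAA} involve different matrices $R$ and $S$. The next statement allows us to use them together. Put
\[
\tau=S\Pi=\Pi+\hbar\,rP,\qquad \tau'=R\Pi=\Pi+\hbar\,sP'.
\]

\begin{prop}\label{inv}
The operators $\tau$ and $\tau'$ are involutions satisfying the braid relation, and they have the same fixed subspace $\Sigma\subset W\otimes W$. In $W^{\otimes3}$, the operator $A_{13}A_{23}$ preserves $\Sigma_{12}=\Sigma\otimes W$, and $A_{13}A_{12}$ preserves $\Sigma_{23}=W\otimes\Sigma$.
\end{prop}

\begin{proof}
The first assertion restates unitarity and \eqref{RRR}. Since $r^2=0$,
\[
R(1-\tau)=(1+\hbar rP)(1-\hbar rP)-R\Pi=1-\tau',
\]
so the fixed subspaces agree. By \eqref{RAA}, $A_{13}A_{23}$ commutes with $\tau_{12}$ and $A_{13}A_{12}$ commutes with $\tau'_{23}$.
\end{proof}

\section{The quantum reflection trace algebra}

\subsection{Definition and main theorem}

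Let $K\in W\otimes W^*$ be the canonical element. Its components $K_{\alpha,ij}$ generate the tensor algebra $T(W^*)$. Define $B:W\to W\otimes W$ and $D\in W\otimes W$ by
\[
(Bv)_{\alpha ij,\beta kl}=\delta_{kj}\,b^\gamma_{\alpha\beta}\,v_{\gamma,il},\qquad D_{\alpha ij,\beta kl}=\delta_{kj}\delta_{il}\,d_{\alpha\beta},
\]
and set $L=AK_1K_2+\hbar BK+\hbar D$. This is the tensor $L$ of the Introduction.

\begin{defi}
The algebra $\cQ$ is the quotient of $T(W^*)[\hbar]$ by the components of $(1-\tau)L$, that is, by the relations \eqref{intro}. Its specialization at $\hbar\in\C$ is denoted by $\cQ_\hbar$.
\end{defi}

For a quadratic bracket ($b=0$, $d=0$), Proposition \ref{inv} puts the relations in the form
\begin{equation}\label{RE}
A_{12}K_1K_2=R_{12}A_{21}K_2K_1 .
\end{equation}
This is a reflection trace algebra of the type proposed in \cite{ARR}, in bivector notation. In color matrix notation, $A_{12}K_1K_2$ is $K_1(1+\hbar\,a_{12}P)K_2$.

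\begin{thm}\label{main}
Let \eqref{bracket} be a double Poisson bracket with $d=0$ or $a=0$, and let $N\geq1$.
\begin{enumerate}
\item[(i)] For every $\hbar\in\C$, the graded algebra associated with the degree filtration of $\cQ_\hbar$ is the quadratic algebra \eqref{RE}. It is Koszul, with Hilbert series $(1-t)^{-mN^2}$.
\item[(ii)] The algebra $\cQ$ is a free $\C[\hbar]$-module and an equivariant quantization of the trace bracket. It is isomorphic to $\C[W][\hbar]$ with a $GL_N$-invariant star-product, so that the product of two polynomials is polynomial in $\hbar$.
\end{enumerate}
\end{thm}

We prove (i) in the next three subsections, for a fixed $\hbar\in\C$, and then deduce (ii).

\subsection{Quadratic brackets}\label{hom}

The space of relations of \eqref{RE} is the annihilator of $A^{-1}\Sigma$. The degree $n$ component of the algebra is therefore dual to the intersection of the subspaces
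\begin{equation}\label{subs}
A_{i,i+1}^{-1}\Sigma_{i,i+1}\subset W^{\otimes n},\qquad 1\leq i<n .
\end{equation}
By Backelin's criterion \cite[Chapter 2, Theorem 4.1]{PP}, the algebra is Koszul if and only if these subspaces generate a distributive lattice for every $n$. At $\hbar=0$ the algebra is $\C[W]$, which is Koszul. So it suffices to find an automorphism of $W^{\otimes n}$ which carries all the subspaces \eqref{subs} to their values at $\hbar=0$.

By \eqref{J2}, the operators $A_{pq}$ and $A_{p'q'}$ commute whenever $p\neq p'$ and $q\neq q'$. This applies when the intervals $[p,q]$ and $[p',q']$ are not nested. Hence the product
\[
T_n=\prod_{p<q}A_{pq}
\]
is the same for all orderings in which each interval stands to the left of its subintervals.

Fix $i$. Identify the points $i$ and $i+1$, order the factors by decreasing length of the resulting intervals, and keep together the factors which give the same interval. This yields an admissible ordering in which $T_n=T'A_{i,i+1}$, and $T'$ is a product of blocks of three kinds:
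\[
A_{p,i+1}A_{p,i}\ \ (p<i),\qquad A_{i,q}A_{i+1,q}\ \ (q>i+1),\qquad A_{pq}\ \ (p,q\notin\{i,i+1\}).
\]
Each block is invertible and preserves $\Sigma_{i,i+1}$, by Proposition \ref{inv}. Thus $T_n$ maps $A_{i,i+1}^{-1}\Sigma_{i,i+1}$ onto $\Sigma_{i,i+1}$, for all $i$ at once.

The involutions $\tau_{i,i+1}$ define a representation of the symmetric group on $W^{\otimes n}$. Its character is polynomial in $\hbar$ and takes integer values, so it is constant. The representation is therefore isomorphic to the one at $\hbar=0$. An isomorphism carries each $\Sigma_{i,i+1}$ to the fixed space of $\Pi_{i,i+1}$. This proves (i) for $b=0$, $d=0$.

\subsection{Linear terms}

Let $d=0$ and let $b$ be arbitrary. We use the Poincar\'e--Birkhoff--Witt theorem of \cite[Lemma 3.3 and Theorem 4.1]{BG} in the following form. Suppose that a subspace $\mathcal P\subset T^{\leq2}(W^*)$ projects injectively onto its quadratic part, and that this part defines a Koszul algebra. If
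\begin{equation}\label{BG}
(\mathcal PW^*+W^*\mathcal P)\cap T^{\leq2}(W^*)\subset\mathcal P,
\end{equation}
then this Koszul algebra is the associated graded algebra of $T(W^*)/(\mathcal P)$.

Here $\mathcal P=\{\phi(L):\phi\in\Sigma^\perp\}$. The projection is injective because $A$ is invertible, so only \eqref{BG} remains. Put $B_1=B\otimes1$ and $B_2=1\otimes B$.

\begin{lem}\label{lin}
The following identities hold:
\begin{align}
A_{23}B_1-A_{12}B_2&=(B_1-B_2)A,\qquad\quad (B_1-B_2)B=0,\label{B1}\\
A_{13}(B_1-B_2)&=(1+\tau_{23})B_1-(1+\tau'_{12})B_2+\Pi_{12}B_2(1-\tau).\label{B2}
\end{align}
\end{lem}

\begin{proof}
Introduce the color maps
\begin{align*}
c_1v&=\delta_{i_2j_1}v_{i_1j_2,i_3j_3},& c_2v&=\delta_{i_3j_2}v_{i_1j_1,i_2j_3},\\
c_3v&=\delta_{i_3j_1}v_{i_2j_2,i_1j_3},& c_0v&=\delta_{i_3j_1}v_{i_1j_2,i_2j_3}.
\end{align*}
Then $B_1=b_1c_1$, $B_2=b_2c_2$ and $\Pi_{12}B_2=\sigma_{12}b_2c_3$.

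The four maps $E_{23}c_1$, $E_{12}c_2$, $c_1E$ and $c_2E$ all send $v$ to $\delta_{i_2j_1}\delta_{i_3j_2}\sum_kv_{i_1k,kj_3}$. So the first identity of \eqref{B1} follows from \eqref{J5}. The color parts of $B_1B$ and $B_2B$ agree, so the second follows from \eqref{J7}.

For \eqref{B2}, one checks that
\[
E_{13}c_1=E_{13}c_2=P_{23}c_1=P'_{12}c_2=c_3P=c_0,\qquad \Pi_{23}B_1=\Pi_{12}B_2\Pi .
\]
The left side of \eqref{B2} is then $B_1-B_2+\hbar\,a_{13}(b_1-b_2)c_0$. The right side is
\[
B_1-B_2+\hbar\,(r_{23}b_1-s_{12}b_2-\sigma_{12}b_2r)c_0 .
\]
They agree by \eqref{J6}.
\end{proof}

Now put $Z'=A_{13}A_{23}L_{12}K_3$ and $Z''=A_{13}A_{12}K_1L_{23}$. By Proposition \ref{inv},
\[
\mathcal PW^*=\{\psi'(Z'):\psi'\in\Sigma_{12}^\perp\},\qquad W^*\mathcal P=\{\psi''(Z''):\psi''\in\Sigma_{23}^\perp\}.
\]
Both $Z'$ and $Z''$ have cubic part $T_3K_1K_2K_3$, and $T_3$ is invertible. Hence $\psi'(Z')-\psi''(Z'')$ has degree at most two only if $\psi'=\psi''$. Call this functional $\psi$; it vanishes on $\Sigma_{12}+\Sigma_{23}$. By \eqref{B1},
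\[
Z'-Z''=\hbar\,A_{13}(A_{23}B_1-A_{12}B_2)K_1K_2=\hbar\,A_{13}(B_1-B_2)L .
\]
The images of $1+\tau_{23}$ and $1+\tau'_{12}$ are $\Sigma_{23}$ and $\Sigma_{12}$. So \eqref{B2} gives
\[
\psi(Z'-Z'')=\hbar\,\psi\big(\Pi_{12}B_2(1-\tau)L\big)\in\mathcal P .
\]
This proves \eqref{BG}, and hence (i) for $d=0$.

\subsection{Constant terms}

Let $a=0$. The bracket then restricts to the span of $x_0=1,x_1,\dots,x_m$. It defines an operator $\tilde r$ on $\C^{m+1}\otimes\C^{m+1}$ which extends $r$ by
\[
\tilde r^{\gamma0}_{\alpha\beta}=b^\gamma_{\beta\alpha},\qquad \tilde r^{0\gamma}_{\alpha\beta}=-b^\gamma_{\alpha\beta},\qquad \tilde r^{00}_{\alpha\beta}=-2d_{\alpha\beta},
\]
and whose components with a lower index $0$ vanish. The Jacobi identity \eqref{jac} is the AYBE for $\tilde r$, and it implies the AYBE for $r$.

By Section \ref{hom}, the quadratic algebra attached to $\tilde r$ has Hilbert series $(1-t)^{-(m+1)N^2}$. The entries of $K_0$ are central in it. The quotient by these entries is the quadratic algebra attached to $r$, with series $(1-t)^{-mN^2}$. A homogeneous lift of a basis of this quotient generates the larger algebra over the polynomial ring in the entries of $K_0$. Comparing the two series shows that it generates it freely.

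Setting $K_0=1$ therefore gives a filtered algebra which satisfies (i). Its relations differ from $(1-\tau)L=0$ only by the term $\hbar^2rP(BK+D)$. This term vanishes, because $rb=0$ and $rd=0$ are components of $\tilde r^2=0$. The proof of (i) is complete.

\subsection{Polynomial dependence on $\hbar$}

Let $M_n$ be the quotient of $T^{\leq n}(W^*)[\hbar]$ by the span of the products $g\rho g'$, where $\rho$ is a defining relation and $\deg g+\deg g'\leq n-2$. The fibre of $M_n$ at $\hbar\in\C$ surjects onto the $n$-th filtered piece of $\cQ_\hbar$. Its dimension is at most that of the part of degree $\leq n$ of the algebra \eqref{RE}. By (i), the surjection is an isomorphism.

So $M_n$ has constant fibre dimension, and it is free over $\C[\hbar]$. The map $M_{n-1}\to M_n$ is injective on every fibre, hence injective with free cokernel. Thus $\cQ=\bigcup M_n$ is free. The relations are $GL_N$-stable. Choosing bases of the multiplicity modules of $M_n/M_{n-1}$ and lifting them equivariantly, we obtain an equivariant isomorphism $\cQ\simeq\C[W][\hbar]$, which we may normalize to be the identity at $\hbar=0$. Finally, \eqref{intro} gives
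\[
[K_{\alpha,ij},K_{\beta,kl}]=\hbar\Big(r^{\gamma\epsilon}_{\alpha\beta}K_{\gamma,kj}K_{\epsilon,il}+f_{\beta\alpha}(K)_{kj}\delta_{il}-\delta_{kj}f_{\alpha\beta}(K)_{il}\Big)+O(\hbar^2),
\]
which is the trace bracket \eqref{trace}. This proves Theorem \ref{main}. \qed

\begin{example}\label{ex}
Relation \eqref{RE} reads $K_1K_2=\mathcal RK_2K_1$ with $\mathcal R=A_{12}^{-1}R_{12}A_{21}$. The sufficient condition of \cite{ARR} is the Yang--Baxter equation for $\mathcal R$. At order $\hbar^2$, the coefficient of $P_{12}E_{13}$ in that equation is $\pm[r_{12},a_{13}]$. For $N\geq6$ the color operators which occur are linearly independent, being partial transposes of permutations of six factors. So the condition forces $[r_{12},a_{13}]=0$. Case 3 of \cite[Theorem 1]{ORS} has $m=2$ and
\[
r=e_{22}\otimes e_{21}-e_{21}\otimes e_{22},\qquad a=e_{21}\otimes1,
\]
where $e_{\alpha\beta}$ are matrix units. Here $[r_{12},a_{13}]=e_{21}\otimes e_{21}\otimes1\neq0$. The algebra is flat, although $\mathcal R$ does not satisfy the Yang--Baxter equation.
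\end{example}

\section{Trace Poisson brackets without quantization}

\subsection{The algebras}

Let $\cC_0$ be the four-dimensional algebra generated by $x,y,z$, with all nine products of two generators equal to zero. Let $\cC=\cC_0*\C[\mu]$ be obtained by adjoining a free generator $\mu$. Define
\begin{equation}\label{cex}
\ldb x,y\rdb=y\otimes y,\qquad \ldb x,z\rdb=z\otimes z,\qquad \ldb\mu,g\rdb=g\otimes1-1\otimes g\quad(g=x,y,z,\mu).
\end{equation}
The other brackets of generators are given by skew-symmetry or are zero.

These formulas define a double Poisson bracket on the free algebra. Indeed, the last formula extends to all $g$ by the Leibniz rule. If $\ldb h,k\rdb=p\otimes q$, the three terms of \eqref{jac} for $(\mu,h,k)$ are
\[
p\otimes1\otimes q-1\otimes p\otimes q,\qquad 1\otimes p\otimes q,\qquad -p\otimes1\otimes q ,
\]
and they add up to zero. Among the remaining triples of generators, only $(x,x,y)$, $(x,x,z)$ and their cyclic permutations have nonzero terms. For $(x,x,y)$ these terms are $\pm y\otimes y\otimes y$, and they cancel; likewise for $z$.

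By the Leibniz rule, the bracket of a generator with one of the nine products has such a product in one of its tensor factors. So \eqref{cex} descends to $\cC$, and it restricts to $\cC_0$.

Let $\cC^{(8)}$ be generated by the entries of four $8\times8$ matrices $x,y,z,\mu$, subject to the same nine relations, now read as matrix relations. Write $g\mapsto(g^{pq})$ for the resulting homomorphism $\cC\to\Mat_8(\cC^{(8)})$. On generators, put
\[
\ldb g^{pq},h^{st}\rdb=\big(\ldb g,h\rdb'\big)^{sq}\otimes\big(\ldb g,h\rdb''\big)^{pt}.
\]
By the Leibniz rule the same formula holds for all words $g,h$. The stability of the relations and the identity \eqref{jac} then follow entry by entry. By \eqref{trace}, we have an equality of Poisson schemes
\begin{equation}\label{root}
\Rep_N(\cC^{(8)})=\Rep_{8N}(\cC).
\end{equation}

\begin{thm}\label{nogo}
\begin{enumerate}
\item[(i)] For $N\geq8$, the trace bracket on $\Rep_N(\cC)$ has no quantization.
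\item[(ii)] For every $N\geq1$, the trace bracket on $\Rep_N(\cC^{(8)})$ has no quantization.
\item[(iii)] For $N\geq8$, the trace bracket on $\Rep_N(\cC_0)$ has no equivariant quantization. In particular, $\cC_0$ has no double star-product quantizing its bracket.
\end{enumerate}
\end{thm}

Part (ii) follows from (i) and \eqref{root}. For (iii), suppose that $Q_0$ is an equivariant quantization. Form its smash product with the homogenized enveloping algebra of $\mathfrak{gl}_N$, in which $[\xi,q]=\hbar\,\xi(q)$ for $\xi\in\mathfrak{gl}_N$ and $q\in Q_0$. This is a quantization of $\C[\Rep_N(\cC)]$, which contradicts (i).

It remains to prove (i). We shall see that the matrix representing $x$ must satisfy a quadratic equation whose discriminant is $\hbar^2(\tr\,y)^2$ to lowest order. By symmetry, the discriminant is also $\hbar^2(\tr\,z)^2$.

\subsection{Covariants}

Fix $N\geq8$ and let $\cO=\C[\Rep_N(\cC)]$. It is generated by the entries of the matrices $X,Y,Z,M$ which represent $x,y,z,\mu$, and it is graded by the degree in each of them. We call the total degree in $X$ and $M$ the \emph{weight}. Let $\cJ$ be the ideal generated by the entries of $X$ and $M$, and let $\cO_{\geq k}$ be the part of degree at least $k$. Put
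\[
t_x=\tr X,\qquad t_y=\tr Y,\qquad t_z=\tr Z,\qquad \mathcal T=\C[t_y,t_z].
\]
Congruences between matrices are understood entry by entry.

Let $\Lambda$ be an arbitrary numerical matrix. It will occur at most once in a monomial and is not counted in the degree. By \eqref{trace}, the derivations $\partial=\{\tr(\Lambda X),\,\cdot\,\}$ and $\partial'=\{\tr(\Lambda Y),\,\cdot\,\}$ satisfy
\begin{equation}\label{der}
\begin{aligned}
\partial X&=0,&\partial Y&=Y\Lambda Y,&\partial Z&=Z\Lambda Z,\\
\partial'X&=-Y\Lambda Y,&\partial'Y&=0,&\partial'Z&=0.
\end{aligned}
\end{equation}
Moreover $\partial M$ is linear in $X$, and $\partial'M$ is linear in $Y$. Since $Y^2=Z^2=0$, we have $\partial t_y=\partial t_z=0$ and $\partial't_x=0$.

A \emph{monomial} is a word in the matrices, possibly empty, multiplied by traces of nonempty cyclic words. It is \emph{reduced} if no two letters from $\{X,Y,Z\}$ are adjacent, either in the word or cyclically in a trace of length at least two. Non-reduced monomials vanish in $\cO$. A \emph{covariant} is a $GL_N$-invariant element of $\Mat_N(\cO)$.

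\begin{lem}\label{cov}
The reduced monomials without $\Lambda$ span the covariants. The reduced monomials of degree at most $6$, with or without $\Lambda$, are linearly independent as functions of $\Lambda$.
\end{lem}

\begin{proof}
For generic matrices, monomials span the covariants, and they satisfy no linear relation involving fewer than $N$ letters \cite{Pro,Raz}. Since $GL_N$ is reductive, covariants lift from the quotient by the nine relations. For the same reason, a covariant with entries in the ideal of these relations is a sum of covariants linear in one more generic matrix, evaluated at the nine products. It is thus a combination of non-reduced monomials. Treating $\Lambda$ as another generic matrix, we use at most $7<N$ letters.
\end{proof}

In particular, the covariants of weight zero form the space $\mathcal T+\mathcal TY+\mathcal TZ$.

Suppose from now on that $Q$ is a quantization of $\cO$. The generator $\mu$ was added to obtain the following lemma.

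\begin{lem}\label{equiv}
The conjugation action of $\mathfrak{sl}_N$ on $\cO$ lifts to an action on $Q/\hbar^3Q$ by $\C[\hbar]$-linear derivations. The matrices $X,Y,Z,M$ have lifts in $\Mat_N(Q)$ which are invariant modulo $\hbar^3$.
\end{lem}

\begin{proof}
The entries of the traceless part of $M$ span a Lie subalgebra $\mathfrak{sl}_N\subset\cO$, whose Hamiltonian action is the conjugation action. Under $\hbar^{-1}[\ ,\ ]$, the space $Q/\hbar^3Q$ is a Lie algebra, obtained from $\cO$ by two abelian extensions with kernel $\cO$. The module $\cO$ is a direct sum of finite-dimensional modules. By Whitehead's second lemma, the subalgebra $\mathfrak{sl}_N$ lifts to $Q/\hbar^3Q$, and its adjoint action is the required one. By Whitehead's first lemma, the finite-dimensional module spanned by the generators lifts equivariantly.
\end{proof}

\subsection{The obstruction}

We denote these lifts by the same letters. Define $U,V,V'\in\Mat_N(Q)$ by
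\[
X^2=\hbar U,\qquad XY=\hbar V,\qquad YX=\hbar V' .
\]
Their classes $u,v,v'$ modulo $\hbar$ are covariants. Associativity gives
\begin{equation}\label{ass}
UY=XV .
\end{equation}

\paragraph{Step 1: the covariant $u$.}
Let $u_0$ be the part of $u$ of degree at most $5$ which does not contain $X$. We claim that $u_0=0$.

By \eqref{ass}, $u_0Y=0$. Lemma \ref{cov} then shows that the word of every monomial of $u_0$ ends in $Y$ or $Z$. The derivation $\hbar^{-1}[\tr(\Lambda X),\,\cdot\,]$ of $Q$ sends $X$ to $\hbar\Phi$ for some matrix $\Phi$. It therefore sends $U$ to $X\Phi+\Phi X$. So $\partial u$ vanishes modulo the entries of $X$.

Modulo these entries, $\partial$ is the homogeneous derivation $Y\mapsto Y\Lambda Y$, $Z\mapsto Z\Lambda Z$, $M\mapsto0$. It must annihilate $u_0$. In the image of $u_0$, the monomials whose word ends in $\Lambda Y$ or $\Lambda Z$ come only from differentiating the last letter of a word. They are reduced and pairwise distinct. Lemma \ref{cov} gives $u_0=0$.

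It follows that $u\equiv0$ modulo $\cJ+\cO_{\geq6}$, and that
\begin{equation}\label{u}
u\equiv\kappa X+t_xu_1\pmod{\cJ^2+\cO_{\geq6}},\qquad \kappa\in\mathcal T,\quad u_1\in\mathcal T+\mathcal TY+\mathcal TZ .
\end{equation}

\paragraph{Step 2: the covariants $v$ and $v'$.}
The derivation $\hbar^{-1}[\tr(\Lambda Y),\,\cdot\,]$ sends $X$ to $-Y\Lambda Y+\hbar\Psi$ for some $\Psi$. It therefore sends $U$ to
\[
-V\Lambda Y-Y\Lambda V'+X\Psi+\Psi X .
\]
The derivation $\partial'$ maps $\cJ^2$ into $\cJ$, does not lower degrees, and annihilates $Y$, $Z$ and $t_x$. So \eqref{u} gives
\[
\kappa\,Y\Lambda Y\equiv v\Lambda Y+Y\Lambda v'\pmod{\cJ+\cO_{\geq6}} .
\]
By Lemma \ref{cov}, there are $\eta,\eta'\in\mathcal T$ of degree at most $3$ such that
\begin{equation}\label{v}
v\equiv\eta Y,\qquad v'\equiv\eta'Y\pmod{\cJ+\cO_{\geq5}},
\end{equation}
and $\eta+\eta'=\kappa$ in degrees at most $3$. On the other hand,
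\[
\tr\,v-\tr\,v'=\sum_{i,j}\{X_{ij},Y_{ji}\}=t_y^2 .
\]
Hence $\eta-\eta'=t_y$, and
\begin{equation}\label{disc}
4\eta\eta'=\kappa^2-t_y^2\quad\text{in degrees at most }3.
\end{equation}

\paragraph{Step 3: associativity at second order.}
Expand $u$ and $v$ in reduced monomials. Write each monomial, with its traces on the left, as a matrix over the free algebra $\mathcal F$ on the entries of $X,Y,Z,M$. This gives matrices $\tilde u$ and $\tilde v$ over $\mathcal F$. In $Q$ we have $U=\tilde u+\hbar U_1$ and $V=\tilde v+\hbar V_1$ for some $U_1,V_1$.

By Lemma \ref{equiv}, the class of $U_1$ modulo $\hbar$ is a covariant. Modulo $\cJ$ it equals $k+k'Y+k''Z$ with $k,k',k''\in\mathcal T$.

For $G$ in the kernel of $\mathcal F\to\cO$, let $\langle G\rangle\in\cO$ be the class of $\hbar^{-1}G\in Q$. By \eqref{ass}, $\tilde uY-X\tilde v=\hbar(XV_1-U_1Y)$ in $Q$. Hence
\begin{equation}\label{k}
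\langle\tilde uY-X\tilde v\rangle\equiv-kY\pmod\cJ .
\end{equation}
We now compute the left side in another way, modulo $\cJ+\cO_{\geq4}$.

The kernel of $\mathcal F\to\cO$ is graded by degree and by weight. It is generated by quadratic elements $\rho$, namely the commutators of entries and the entries of the nine products, and $\langle g\rho g'\rangle=gg'\langle\rho\rangle$. This has two consequences.
\begin{itemize}
\item A component of degree at least $6$ contributes to $\cO_{\geq4}$.
\item A component of weight at least $2$ contributes to $\cJ+\cO_{\geq6}$. Indeed, in each term $g\rho g'$ either $gg'\in\cJ$, or $\rho$ has weight $2$. In the latter case $\langle\rho\rangle$ is a Poisson bracket of entries of $X$ and $M$, which lies in $\cJ$, or it is an entry of $u$, and Step 1 applies.
\end{itemize}
By \eqref{u} and \eqref{v}, the part of $\tilde uY-X\tilde v$ of degree at most $5$ and weight at most $1$ is
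\[
\kappa XY+t_xu_1Y-X\eta Y ,
\]
where $\kappa$ and $u_1$ are truncated to degree at most $3$. This part vanishes in $\cO$, and so do its first and last terms. Hence $t_xu_1Y=0$ in $\cO$, and by Lemma \ref{cov} the component of $u_1$ in $\mathcal T$ is zero. Then $u_1Y$ already lies in the kernel, and
\[
\langle t_xu_1Y\rangle=t_x\langle u_1Y\rangle\equiv0\pmod\cJ .
\]
Next, $\langle\kappa XY\rangle=\kappa v$. Also $\langle X\eta Y\rangle=\eta v$, because the entries of $X$ Poisson-commute with $t_y$ and $t_z$. Using \eqref{v} and \eqref{k}, we find
\[
-kY\equiv(\kappa-\eta)\eta\,Y\equiv\eta\eta'\,Y\pmod{\cJ+\cO_{\geq4}} .
\]
By Lemma \ref{cov} and \eqref{disc},
\begin{equation}\label{final}
\kappa^2+4k=t_y^2\quad\text{in degrees at most }2 .
\end{equation}

The polynomials $\kappa$ and $k$ were defined from $X^2$ and $\tilde u$ alone, and the bracket \eqref{cex} is symmetric in $y$ and $z$. Repeating Steps 2 and 3 with $Z$ in place of $Y$ gives $\kappa^2+4k=t_z^2$ in degrees at most $2$. Thus $t_y^2=t_z^2$, which contradicts Lemma \ref{cov}. This proves Theorem \ref{nogo}. \qed

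\section{Conclusion}

The reflection trace algebra of \cite{ARR} can be realized, with explicit structure matrices, for every quadratic double Poisson bracket on a free algebra, and it extends to all linear-quadratic pencils. Its flatness rests on the four equations of Proposition \ref{four} and on the fact that $R$ and $S$ define the same deformed symmetric tensors.

The bracket \eqref{cex} is itself linear-quadratic, so Theorem \ref{main} quantizes it on the free algebra. Theorem \ref{nogo} shows that quantizability is lost on passing to a double Poisson quotient. Any general existence theorem for double star-products must therefore restrict the algebra.

Some questions are not settled here. Theorem \ref{main} does not cover brackets in which $a$ and the constant term $d$ are both nonzero, nor brackets of higher degree. For these, we know only the formal quantization of \cite{Saf}. We have not treated the dynamical deformation conjectured in \cite{ARR}. Finally, our obstruction involves the nilpotent functions $\tr\,y$ and $\tr\,z$, and we do not know whether a counterexample exists with all representation schemes reduced.

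\end{document}
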